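\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
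\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{OP}{Open Problem}
\numberwithin{equation}{section}

\title{\bf Winding of the directed polymer on a cylinder:\\
Quenched limit theorems and exact diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the continuum directed polymer in a spatially periodic
space-time white noise. We prove that in almost every environment its
winding number, centered at the quenched mean, satisfies a central limit
theorem and an invariance principle. We prove also that the quenched
cumulants have jointly Gaussian fluctuations, which settles a conjecture of
Corwin, Gu, and Sorensen, and we find the limiting covariances in closed
form. In particular, the annealed diffusivity on a circle of length $L$ is
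an explicit integral that is asymptotic to $\sqrt{\pi L}/8$. The limit
theorems rest on a non-random bound for the oscillation of the logarithm of
complex solutions to the stochastic heat equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\beta>0$, write $\T=\R/\Z$, and extend a space-time white noise
$\dot W$ on $\R_+\times\T$ periodically to $\R_+\times\R$. We study the
Green function of the stochastic heat equation
\begin{equation}\label{SHE}
	\partial_t u(t,y)=\tfrac12\partial_y^2u(t,y)+\beta u(t,y)\dot W(t,y)
	\qquad[y\in\R].
\end{equation}
Thus, $Z_{s,t}(x,y)$ denotes the value at $(t,y)$ of the solution that
starts from $\delta_x$ at time $s<t$. The \emph{directed polymer} of length
$t$ is the process $X$ that starts at $x_0=0$ and whose values at times
$0=t_0<t_1<\dots<t_k=t$ have a joint density proportional to
$\prod_{j=1}^kZ_{t_{j-1},t_j}(x_{j-1},x_j)$. Its law $\Q_t$ depends on the
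noise and is called the \emph{quenched} law. Modulo one, $X$ is a path on a
cylinder, and $X_t$ is within one of the number of turns that this path
makes. Define
\begin{equation}\label{U}
	U_t(z)=\int_\R Z_{0,t}(0,y)\e^{zy}\,\d y,\qquad
	K_t(z)=\log\frac{U_t(z)}{U_t(0)},\qquad
	\kappa_n(t)=K_t^{(n)}(0).
\end{equation}
Then $\kappa_1(t),\kappa_2(t),\ldots$ are the cumulants of $X_t$ under $\Q_t$.

Gu and Komorowski \cite{GKw} proved that, after one averages over the noise,
$X_t/\sqrt t$ converges to a centered normal law with some variance
$\Sigma(\beta)$. That theorem leaves open the behavior of the polymer in a
fixed environment, which is described by our first result. Let
\[
	\St=\{z\in\C:\ |\Im z|<\pi\},
\]
and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{th:Q}
	The following hold with probability one.
	\begin{compactenum}
	\item For every $t>0$ the function $U_t$ has no zeros in $\St$, and
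		$t^{-1}K_t(z)\to z^2/2$ locally uniformly on $\St$ as $t\to\infty$.
		In particular, $\kappa_2(t)/t\to1$.
	\item As $t\to\infty$,
		\[
			\sup_{a\in\R}\left|\Q_t\left\{X_t-\kappa_1(t)\le
			a\sqrt{\kappa_2(t)}\right\}-\Phi(a)\right|=O(t^{-1/2}).
		\]
	\item As $n\to\infty$, the $\Q_n$-law of the linear interpolation of
		$k/n\mapsto n^{-1/2}(X_k-\kappa_1(k))$, $k=0,\ldots,n$, converges
		weakly to the standard Wiener measure on $C[0,1]$.
	\end{compactenum}
\end{theorem}

So the quenched diffusivity equals one for every $\beta$, and the rest of
$\Sigma(\beta)$ is due to the centering $\kappa_1(t)$. The fluctuations of
that centering, and of all higher cumulants, are governed by the even
function $R$ that is defined for $\theta\ge0$ by
\begin{equation}\label{R}
	R(\theta)=\frac12\int_0^\infty s(s+\theta)
	\left[\coth\frac s2+\coth\frac{s+\theta}2\right]
	\exp\left(-\frac{s(s+\theta)}{\beta^2}\right)\d s.
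\end{equation}

\begin{theorem}\label{th:R}
	The function $R$ is smooth on $\R$, and for all $\theta_1,\theta_2\in\R$,
	\[
		\lim_{t\to\infty}t^{-1}\Cov\left(\log U_t(\theta_1),\log U_t(\theta_2)\right)
		=R(\theta_1-\theta_2).
	\]
\end{theorem}

\begin{theorem}\label{th:cum}
	As $t\to\infty$, the finite-dimensional distributions of
	$\{t^{-1/2}(\kappa_n(t)-t\mathbf 1_{\{n=2\}})\}_{n\ge1}$ converge,
	together with their covariances, to those of a centered Gaussian
	sequence $\{\mathcal G_n\}_{n\ge1}$ with
	\[
		\E(\mathcal G_m\mathcal G_n)=(-1)^nR^{(m+n)}(0).
	\]
\end{theorem}

\begin{corollary}\label{cor}
	Every $\mathcal G_n$ has strictly positive variance, and
	\begin{equation}\label{Sigma}
		\Sigma(\beta)=1-R''(0)=
		\beta\int_0^\infty s^2(2-s^2)\coth(\beta s/2)\,\e^{-s^2}\d s.
	\end{equation}
	Moreover, $\Sigma(\beta)=1+\beta^4/360+O(\beta^6)$ as $\beta\downarrow0$,
	whereas $\Sigma(\beta)\sim\sqrt\pi\,\beta/8$ and
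	$R(0)\sim\sqrt\pi\,\beta^3/4$ as $\beta\to\infty$.
\end{corollary}

\begin{remark}
	By scaling, unit noise on a circle of length $L$ corresponds to
	$\beta=\sqrt L$. There the polymer has annealed diffusivity
	$\Sigma(\sqrt L)\sim\sqrt{\pi L}/8$, and the free energy has diffusivity
	$\sigma_L^2=L^{-2}R(0)\sim\frac14\sqrt{\pi/L}$. Dunlap, Gu, and
	Komorowski \cite{DGK} proved that $\sqrt L\,\sigma_L^2$ stays between two
	positive constants.
\end{remark}

Let us compare these results with earlier work. Brunet \cite{Brunet}
observed that $\E\kappa_2(t)=t$ and computed the growth rate of
$\Var\kappa_1(t)$ by the non-rigorous replica method. The same method had
led Brunet and Derrida \cite{BD} to the value $R(0)$ for the variance of the
free energy. On the rigorous side, Gu and Komorowski proved the central
limit theorem for the free energy \cite{GKt} and the annealed theorem
mentioned above. The two variances were expressed as expectations of
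functionals of several Brownian bridges in \cite{DGK} and \cite{GKe},
respectively; see \cite{GKs} for a survey. The work closest to ours is that
of Corwin, Gu, and Sorensen \cite{CGS}. They found the jointly invariant
measures of the periodic KPZ equation, and deduced that the free energies of
different slopes converge jointly to a Gaussian process, whose covariance
they wrote in terms of those measures. They conjectured the formula for the
fluctuations of the cumulants that one obtains by formally differentiating
this limit in the slope. Theorem \ref{th:cum} proves that formula; see also
Remark \ref{rem:CGS}. We know of no earlier proof of Theorem \ref{th:Q} or
of \eqref{Sigma}, and have not seen \eqref{R} for $\theta\ne0$ even as a
prediction.

The plan of the proof comes from Khoshnevisan, Kim, and Mueller \cite{KKM}.
They showed that the oscillation of $\log u(t)$ on the torus is negligible,
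so that the whole solution follows a single quantity that is subadditive in
time. We carry out this plan for solutions of \emph{complex} slope, that is,
$u(t,y+1)=\e^zu(t,y)$ with $z\in\St$. Their moment estimates are replaced by
a two-path argument in the spirit of Karlin and McGregor \cite{KM}. It shows
that such solutions do not vanish and that the oscillation of $\Im\log u$
has a non-random bound. As a result, every cumulant is additive in time up
to a bounded error. The passage from a zero-free region to a central limit
theorem is classical \cite{IS,Bryc}.

Theorem \ref{th:R} needs a separate argument. It combines the invariant
measures of \cite{CGS} and the corrector of \cite{DGK} with a Green--Kubo
formula, and with an identity for two Brownian bridges of correlation
$-\frac12$ (Proposition \ref{pr:sym}).

\begin{OP}
	The two-path argument uses the order of the real line. Do the quenched
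	invariance principle and the Gaussian fluctuations of the cumulants
	persist on $\T^d$, $d\ge2$, for spatially smooth noise?
\end{OP}

We end this section with notation and some standard facts. We write
$C_{>0}(\T)$ for the strictly positive continuous functions on $\T$,
$\Osc f=\sup f-\inf f$, and $\|\cdot\|_k$ for the norm of $L^k(\Omega)$. The
symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\T)$, and
$\|\cdot\|_\infty$ is the supremum norm on $\T$. We set $K_0=0$. For the
following properties of $Z$, see \cite{BC,CGS,GKw}, and \cite{Mueller,MN}
for positivity and negative moments.
\begin{compactenum}
\item[(Z1)] Fix $r<s<t$. Almost surely, $Z_{s,t}\ge0$,
	$Z_{s,t}(x+1,y+1)=Z_{s,t}(x,y)$, and
	$Z_{r,t}(x,y)=\int Z_{r,s}(x,v)Z_{s,t}(v,y)\,\d v$. For every $a>0$, the
	maps $x\mapsto Z_{s,t}(x,\cdot)$ and $0<t\mapsto Z_{0,t}(0,\cdot)$ are
	a.s.\ continuous, with values in $L^1(\e^{a|y|}\d y)\setminus\{0\}$.
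\item[(Z2)] $Z_{s,t}$ depends only on the noise during $[s,t]$, and $Z$ is
	stationary in time. For fixed $t$, the field $Z_{0,t}(y,x)$ has the law of
	$Z_{0,t}(x,y)$ (time reversal). For $\theta\in\R$, the field
	$\e^{\theta(y-x)+\theta^2(t-s)/2}Z_{s,t}(x+\theta s,y+\theta t)$ is the
	Green function for the white noise $\dot W(t,y+\theta t)$ (shear
	invariance).
\item[(Z3)] $\|\log U_t(0)\|_4$ is locally bounded in $t>0$.
\item[(Z4)] Fix $s<t$. There are random potentials $V_j(r,y)$, each a.s.\
	bounded, real, and $1$-periodic in $y$, such that for every $x$ and every
	continuous $\varphi$ of at most exponential growth,
	\[
		\mathbf E_{s,x}\left[\e^{\int_s^tV_j(r,b_r)\,\d r}\varphi(b_t)\right]
		\to\int_\R Z_{s,t}(x,y)\varphi(y)\,\d y\qquad\text{in probability}.
	\]
	Here $\mathbf E_{s,x}$ averages over a Brownian motion $b$ with $b_s=x$.
\end{compactenum}
To obtain $V_j$, one keeps finitely many Fourier modes of the noise,
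interpolates the resulting Brownian motions linearly on a fine time grid,
and subtracts the It\^o correction. Shear invariance implies that for every
$\theta\in\R$,
\begin{equation}\label{shear}
	\{\e^{-\theta^2t/2}U_t(\theta)\}_{t>0}\quad\text{has the same law as}\quad
	\{U_t(0)\}_{t>0}.
\end{equation}

\section{Proof of Theorems \ref{th:Q} and \ref{th:cum}}

We need to let the polymer start anywhere and to weight its endpoint. For
$x\in\R$, $z\in\C$, and $g\in C_{>0}(\T)$, define
\[
	U^g_{s,t}(z,x)=\int_\R Z_{s,t}(x,y)\e^{z(y-x)}g(y)\,\d y.
\]
This function is entire in $z$, positive for real $z$, and continuous and
$1$-periodic in $x$. When it has no zeros in $\St$, we let
$K^g_{s,t}(\cdot,x)$ be the analytic logarithm of
$U^g_{s,t}(\cdot,x)/U^g_{s,t}(0,x)$ on $\St$ that vanishes at the origin.
We abbreviate $K_{s,t}(z)=K^1_{s,t}(z,0)$, so that $K_{0,t}=K_t$. Let
$\D=\{z\in\C:|z|<\frac14\}$.

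\begin{theorem}\label{th:osc}
	Fix $0\le s<t$. With probability one, for all $x\in\R$ and
	$g\in C_{>0}(\T)$, the function $U^g_{s,t}(\cdot,x)$ has no zeros in
	$\St$, and
	\begin{equation}\label{osc}
		\sup_{z\in\D}\left|K^g_{s,t}(z,x)-K_{s,t}(z)\right|\le2.
	\end{equation}
	If $0\le r<s<t$ are fixed, then with probability one,
	\begin{equation}\label{add}
		\sup_{z\in\D}\left|K_{r,t}(z)-K_{r,s}(z)-K_{s,t}(z)\right|\le3.
	\end{equation}
\end{theorem}

In this section we take Theorems \ref{th:osc} and \ref{th:R} for granted.
They are proved in \S\ref{sec:osc} and \S\ref{sec:R}, respectively.

\begin{proof}[Conditional proof of Theorem \ref{th:Q}]
	Almost surely, $U_t$ has no zeros in $\St$ for rational $t$. By (Z1) and
	Hurwitz's theorem, the same is then true for all $t>0$.

	The variable $U_t(0)$ is the total mass of the solution to \eqref{SHE} on
	$\T$ that starts from $\delta_0$. At time one, that solution is continuous
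	and strictly positive. For such initial data, \cite[Theorem 1.3]{KKM}
	states, after rescaling, that $t^{-1}\log u(t,y)$ converges a.s.\ and
	uniformly in $y$ to a non-random constant. Hence so does
	$t^{-1}\log U_t(0)$, and \eqref{shear} shows that a.s.,
	\[
		t^{-1}K_t(\theta)\to\theta^2/2\qquad\text{for all rational $\theta$}.
	\]
	By convexity,
	\begin{equation}\label{ReK}
		\Re K_t(z)\le K_t(\Re z)\le K_t(a)\vee K_t(-a)
		\qquad\text{when $z\in\St$ and $|\Re z|\le a$}.
	\end{equation}
	So the functions $t^{-1}K_t$, $t\ge1$, vanish at the origin and have real
	parts that are locally uniformly bounded above. They form a normal family,
	and every limit point as $t\to\infty$ equals $z^2/2$ on the rationals.
	This proves part 1.

	Let $\varphi_t$ be the $\Q_t$-characteristic function of
	$(X_t-\kappa_1(t))/\sqrt{\kappa_2(t)}$. By part 1,
	$\sup_{|z|\le1}|K_t'''(z)|=o(t)$. Taylor's formula shows that for large
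	$t$ and real $v$ with $|v|\le\sqrt{\kappa_2(t)}$,
	\[
		\left|\log\varphi_t(v)+\tfrac12v^2\right|\le
		\min\left(\tfrac14v^2,t^{-1/2}|v|^3\right),\quad\text{whence}\quad
		\left|\varphi_t(v)-\e^{-v^2/2}\right|\le t^{-1/2}|v|^3\e^{-v^2/4}.
	\]
	Esseen's smoothing inequality yields part 2.

	Next, let $0\le j<k\le n$ be integers. Under $\Q_n$, and given
	$X_0,\ldots,X_j$, the increment $X_k-X_j$ has cumulant generating function
	$K^g_{j,k}(\cdot,X_j)$, where $g=U^1_{k,n}(0,\cdot)$ if $k<n$ and $g=1$ if
	$k=n$. By Theorem \ref{th:osc}, this function differs from $K_k-K_j$ by at
	most $5$ on $\D$, and hence by at most $20|z|$ thanks to the Schwarz lemma.
	Part 1 implies that $\max_{k\le n}\sup_\D|K_k''-k|=o(n)$. Set
	$Y_k=n^{-1/2}(X_k-\kappa_1(k))$. It follows that for every fixed
	$\zeta\in\C$,
	\begin{equation}\label{mgf}
		\E_{\Q_n}\left[\left.\e^{\zeta(Y_k-Y_j)}\,\right|X_0,\ldots,X_j\right]
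		=\exp\left(\frac{\zeta^2(k-j)}{2n}+o(1)\right),
	\end{equation}
	uniformly in $j$, $k$, and $X_0,\ldots,X_j$. Imaginary values of $\zeta$
	give the convergence of finite-dimensional distributions.

	For tightness, fix $\varepsilon,\delta>0$ and use
	$\zeta=\pm\varepsilon/\delta$. When $n$ is large and $k-j\le\delta n$, the
	conditional probability that $|Y_k-Y_j|>\varepsilon$ is at most
	$p=3\exp(-\varepsilon^2/(2\delta))$. Condition at the first $k$ with
	$|Y_k-Y_j|>2\varepsilon$ to see that, when $p<1$,
	\[
		\Q_n\left\{\max_{j\le k\le(j+\delta n)\wedge n}|Y_k-Y_j|>2\varepsilon\right\}
		\le\frac p{1-p}\qquad\text{for all $j$}.
	\]
	The right-hand side is $o(\delta)$ as $\delta\downarrow0$. This proves
	tightness, and part 3.
\end{proof}

For Theorem \ref{th:cum} we need a moment bound. Define
$\bar K_{s,t}(z)=K_{s,t}(z)-\frac12(t-s)z^2$.

\begin{lemma}\label{lem:L4}
	There exists $C>0$ such that $\E\bar K_{0,t}(z)=0$ and
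	$\|\bar K_{0,t}(z)\|_4\le C\sqrt t$ for all $z\in\D$ and $t\ge1$.
\end{lemma}

\begin{proof}
	The Borel--Carath\'eodory inequality says that if $F$ is analytic near
	$\{|z|\le\frac12\}$ and $F(0)=0$, then
	\begin{equation}\label{BCar}
		\sup_\D|F|\le2\max_{|z|\le1/2}\Re F(z).
	\end{equation}
	Together with \eqref{ReK}, \eqref{shear}, and (Z3), it shows that
	$\|\sup_\D|K_t|\|_4$ is locally bounded in $t$. Therefore
	$\E\bar K_{0,t}$ is analytic on $\D$. It vanishes at real points by
	\eqref{shear}, and so it vanishes identically.

	Choose $k$ with $1\le2^{-k}t<2$ and bisect $[0,t]$ repeatedly, $k$ times.
	This writes $\bar K_{0,t}(z)$ as a sum of $2^k$ independent copies of
	$\bar K_{0,2^{-k}t}(z)$, plus one error term for every interval that was
	bisected. The $2^j$ errors of generation $j$ are independent and centered,
	and are bounded by $3$ thanks to \eqref{add}. Hence
	$\|\bar K_{0,t}(z)\|_4\le C\sum_{j\le k}2^{j/2}\le C'\sqrt t$.
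\end{proof}

\begin{proof}[Conditional proof of Theorem \ref{th:cum}]
	By Lemma \ref{lem:L4}, the analytic functions
	$t^{-1}\E[\bar K_{0,t}(z)\bar K_{0,t}(w)]$, $t\ge1$, are uniformly bounded
	on $\D^2$. At real points, Theorem \ref{th:R} shows that they converge to
	\[
		R(z-w)-R(z)-R(w)+R(0).
	\]
	The real points form a set of uniqueness, so Vitali's theorem lets us
	differentiate the limit. We obtain
	$t^{-1}\Cov(\kappa_m(t),\kappa_n(t))\to(-1)^nR^{(m+n)}(0)$ for $m,n\ge1$.

	Let $\xi_{s,t}$ be a fixed finite real linear combination of the
	derivatives $\bar K^{(n)}_{s,t}(0)$. We have just identified
	$v=\lim t^{-1}\Var\xi_{0,t}$. By Cauchy's formula, $\xi_{0,t}$ is
	centered, $\|\xi_{0,t}\|_4=O(\sqrt t)$, and
	$\xi_{r,t}-\xi_{r,s}-\xi_{s,t}$ is bounded by a constant. Split $[0,t]$
	into $m=\lfloor t^{1/4}\rfloor$ equal intervals. Up to an error
	$O(m)=o(\sqrt t)$, the variable $\xi_{0,t}$ is a sum of $m$ i.i.d.\
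	centered variables with variance $(v+o(1))t/m$ and fourth moment
	$O(t^2/m^2)$. Lyapunov's theorem shows that
	$\xi_{0,t}/\sqrt t\Rightarrow N(0,v)$, and the Cram\'er--Wold device
	finishes the proof.
\end{proof}

\begin{remark}\label{rem:CGS}
	By Lemma \ref{lem:L4}, the variables $t^{-1}\bar K_{0,t}(\theta)^2$ are
	uniformly integrable for real $\theta\in\D$. So the increments near the
	origin of the limiting Gaussian process of \cite{CGS} have variance
	$2R(0)-2R(\theta)$. Its covariance function therefore has the same
	derivatives at the origin as $R$, of every order $n\ge1$.
\end{remark}

\section{An oscillation theorem for complex slopes}\label{sec:osc}

Here we prove Theorem \ref{th:osc}. We first locate the zeros, and then
turn that information into a bound on arguments.

\subsection{Control of the zeros}

\begin{lemma}\label{lem:zero}
	Fix $s<t$. With probability one,
	\[
		U^g_{s,t}(z,x)+\lambda U^g_{s,t}(z,x')\ne0
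	\]
	simultaneously for all $z\in\St$, $x,x'\in\R$, $\lambda\ge0$, and
	$g\in C_{>0}(\T)$.
\end{lemma}

\begin{proof}
	First replace the noise by a bounded periodic potential $V$. Real $z$
	pose no problem, so by conjugation we may assume that $z=\alpha+i\tau$
	with $0<\tau<\pi$. Define
	\[
		w(r,y)=\mathbf E_{r,y}\left[\e^{\int_r^tV(q,b_q)\,\d q}\,\e^{zb_t}g(b_t)\right]
		\qquad[s\le r\le t].
	\]
	Then $w(r,y+1)=\e^zw(r,y)$, and the analogue of $U^g_{s,t}(z,x)$ is
	$\e^{-zx}w(s,x)$.

	Let $x<x'<x+1$, and run independent Brownian motions $b$ and $b'$ from $x$
	and $x'$ at time $s$. Let $\sigma$ be the smaller of $t$ and the first time
	that $b'-b\in\{0,1\}$. By the strong Markov property,
	\[
		\Im\left[\overline{w(s,x)}\,w(s,x')\right]
		=\mathbf E\left[\e^{\int_s^\sigma\{V(q,b_q)+V(q,b'_q)\}\d q}\,
		\Im\left\{\overline{w(\sigma,b_\sigma)}\,w(\sigma,b'_\sigma)\right\}\right].
	\]
	Consider the imaginary part inside the expectation. It is zero if
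	$b'_\sigma=b_\sigma$. It equals
	$\e^\alpha|w(\sigma,b_\sigma)|^2\sin\tau\ge0$ if $b'_\sigma=b_\sigma+1$. In
	the remaining case, which has positive probability, $\sigma=t$ and
	$0<b_t'-b_t<1$, and it equals
	\[
		\e^{\alpha(b_t+b'_t)}g(b_t)g(b'_t)\sin\left(\tau(b'_t-b_t)\right)>0.
	\]
	Hence $w(s,\cdot)$ never vanishes, and $w(s,x')/w(s,x)$ has an argument in
	$(0,\pi)$. After multiplication by $\e^{-z(x'-x)}$, this ratio has an
	argument in $(-\pi,\pi)$, so it is not a negative number. By periodicity,
	this proves the assertion for $V$, for all $x$ and $x'$.

	Now use (Z4). Along a subsequence, the approximations converge a.s.\ for
	all rational $x$, all $z$ with rational coordinates, and all $g$ in a
	countable dense subset of $C_{>0}(\T)$. For $|\Re z|\le a$, the modulus of
	each approximation is at most the sum of its values at $\pm a$. The
	convergence is therefore locally uniform in $z$. The limit
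	$U^g_{s,t}(\cdot,x)+\lambda U^g_{s,t}(\cdot,x')$ is positive on $\R$, so by
	Hurwitz's theorem it has no zeros in $\St$. By (Z1), a second application
	of Hurwitz's theorem covers all $x$, $x'$, and $g$.
\end{proof}

\subsection{Control of the argument}

\begin{proposition}\label{pr:arg}
	Fix $s<t$. With probability one, for all $z\in\St$, $x\in\R$, and
	$g,\tilde g\in C_{>0}(\T)$,
	\[
		\Osc\left(\Im K^g_{s,t}(z,\cdot)\right)\le|\Im z|
		\qquad\text{and}\qquad
		\left|\Im K^g_{s,t}(z,x)-\Im K^{\tilde g}_{s,t}(z,x)\right|\le|\Im z|.
	\]
\end{proposition}

\begin{proof}
	By Lemma \ref{lem:zero}, $U^g_{s,t}(z,x)/U^g_{s,t}(z,x')$ omits
	$(-\infty,0]$ on $\St$. So does $U^g_{s,t}(z,x)/U^{\tilde g}_{s,t}(z,x)$,
	since $g+\lambda\tilde g\in C_{>0}(\T)$ for $\lambda\ge0$. The principal
	argument $H$ of either ratio is harmonic on $\St$, vanishes on $\R$, and
	satisfies $|H|<\pi$. By continuity, $H$ is the corresponding difference of
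	values of $\Im K$. For $a<\pi$, the maximum principle for bounded harmonic
	functions on the strips $0<\pm\Im z<a$ gives $|H(z)|\le\pi|\Im z|/a$ there.
	Let $a\uparrow\pi$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{th:osc}}

The absence of zeros is the case $\lambda=0$ of Lemma \ref{lem:zero}. By
Proposition \ref{pr:arg}, the imaginary part of
$K^g_{s,t}(z,x)-K_{s,t}(z)$ is at most $1$ in modulus when
$|z|\le\frac12$. Apply \eqref{BCar} to $-i$ times this difference to obtain
\eqref{osc}.

For \eqref{add}, fix $z$ with $|z|\le\frac12$ and put
$\omega=\Im K_{s,t}(z)$. By Proposition \ref{pr:arg},
$\e^{-i\omega}U^1_{s,t}(z,y)$ is a nonzero number with an argument in
$[-\frac12,\frac12]$ for every $y$. Expand it in the real basis
$\e^{\pm3i/4}$ of $\C$ to get
\[
	U^1_{s,t}(z,\cdot)=\e^{i\omega}\left(\e^{3i/4}g_++\e^{-3i/4}g_-\right)
	\qquad\text{with $g_\pm\in C_{>0}(\T)$}.
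\]
Then (Z1) yields
\[
	U^1_{r,t}(z,0)=\int_\R Z_{r,s}(0,y)\e^{zy}U^1_{s,t}(z,y)\,\d y
	=\e^{i\omega}\left(\e^{3i/4}U^{g_+}_{r,s}(z,0)+\e^{-3i/4}U^{g_-}_{r,s}(z,0)\right).
\]
The functions $g_\pm$ are random and depend on $z$, but Proposition
\ref{pr:arg} holds for all weights at once. It shows that both terms on the
right have arguments within $\frac34+\frac12=\frac54$ of
$\omega+\Im K_{r,s}(z)$. Since $\frac54<\frac\pi2$, so does their sum. Thus,
\[
	\Im\left(K_{r,t}-K_{r,s}-K_{s,t}\right)(z)\in\left[-\tfrac54,\tfrac54\right]+2\pi\Z.
\]
The left-hand side is continuous in $z$ and vanishes at the origin, so it
stays in $[-\frac54,\frac54]$. Now \eqref{add} follows from
\eqref{BCar}.\qed

\section{Proof of Theorem \ref{th:R}}\label{sec:R}

There are three steps. We write the covariance as a Green--Kubo integral,
express the limit of its integrand through three Brownian bridges, and
reduce the three bridges to one.

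In this section $c=\beta^2$, and primes denote derivatives. Let $C_0$ be the
space of continuous functions on $\T$ with mean zero, with the supremum
norm. Let $\mu$ be the law on $C_0$ of $\beta(B-\int_0^1B)$, where $B$ is a
standard Brownian bridge. Let $\eta_0,\eta_1,\eta_2$ be independent samples
from $\mu$, independent of the noise. If $e_1,e_2,\ldots$ are the functions
$\sqrt2\cos(2\pi kx)$ and $\sqrt2\sin(2\pi kx)$, $k\ge1$, in order of
frequency, then $\eta_1'=\beta\sum_k\zeta_ke_k$ with i.i.d.\ standard normal
$\zeta_k$. In particular, $\mu$ is invariant under rotations and under a
change of sign. Let $\Pi_N$ be the projection onto the trigonometric
polynomials of degree at most $N$, and define
\[
	J_N(f)=\tfrac12\|(\Pi_Nf)'\|^2-Nc,\qquad\text{so that}\qquad
	J_N(\eta_1)=\frac c2\sum_{k\le2N}(\zeta_k^2-1).
\]
Each $\Pi_N\eta_1$ is a conditional expectation of $\eta_1$. So martingale
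convergence, Jensen's inequality, and Fernique's theorem show that for every
$k\ge1$,
\begin{equation}\label{PiN}
	\E\|\Pi_N\eta_1-\eta_1\|_\infty^k\to0\qquad\text{and}\qquad
	\sup_N\E\exp\left(k\|\Pi_N\eta_1\|_{C^{1/3}}\right)<\infty.
\end{equation}

For $f\in C_0$ and $\theta\in\R$, define
\[
	T_\theta f(x)=\log\int_0^1\e^{f(x+y)+\theta y}\,\d y,\qquad
	\Lambda_\theta(f)=\int_0^1T_\theta f(x)\,\d x,\qquad
	M_\theta(f)=T_\theta f-\Lambda_\theta(f).
\]
The map $M_\theta:C_0\to C_0$ is $2$-Lipschitz, $M_0=0$, and
$\Lambda_0(f)=\log\int_0^1\e^f$. The $L^2(\T)$-gradient of $\Lambda_\theta$
at $f$ is the probability density
\[
	\rho_\theta(f)(x)=\e^{f(x)+\theta x}\int_{x-1}^x\e^{-\theta v-T_\theta f(v)}\,\d v
	\le\e^{\Osc f}.
\]
Direct differentiation gives
\begin{equation}\label{M'}
	M_\theta(f)'+\theta=(\e^\theta-1)\,\e^{f-T_\theta f}.
\end{equation}
When $f$ is smooth, it gives also
$\rho_\theta(f)'=(f'+\theta)\rho_\theta(f)-M_\theta(f)'-\theta$, which we
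rewrite as
\begin{equation}\label{rho'}
	f'\cdot\left(\rho_\theta(f)-1\right)
	=\left(\rho_\theta(f)+M_\theta(f)-f\right)'-\theta\left(\rho_\theta(f)-1\right).
\end{equation}

\subsection{A Green--Kubo formula}

Fix $\theta_1,\theta_2\in\R$. Given $f^1_0,f^2_0\in C_0$, independent of the
noise, define $H^i_t\in\R$ and $f^i_t\in C_0$ by
\begin{equation}\label{Hf}
	\log\int_\R\e^{\theta_ix+f^i_0(x)}Z_{0,t}(x,y)\,\d x=\theta_iy+H^i_t+f^i_t(y)
	\qquad[i=1,2].
\end{equation}
We use two known results.

The first is due to Corwin, Gu, and Sorensen
\cite[Theorems 1.3 and 1.4]{CGS}. In the present notation it says that the
Markov process $(f^1_t,f^2_t)$ has exactly one invariant law, namely that of
\begin{equation}\label{CGS}
	\left(\eta_1,\ \eta_1+M_{\theta_2-\theta_1}(\eta_2-\eta_1)\right),
\end{equation}
and that it converges weakly to this law from every initial condition.
Both marginals equal $\mu$. By uniqueness, the same description holds with
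the indices of $(f^1,\theta_1)$ and $(f^2,\theta_2)$ exchanged. From now on,
$(f^1_t,f^2_t)$ is stationary.

The second is that the stationary Cole--Hopf solution on $\T$ is, up to a
non-random linear drift, the energy solution of the KPZ equation in the
sense of \cite{GoJ,GuJ}. This is due to Gubinelli and Perkowski \cite{GP};
see also \cite{FQ,Hoshino}. We need only the energy estimate for the
constant test function. Let $\bar W_t$ be the integral of $\dot W$ over
$[0,t]\times\T$, and let $A^i_t=H^i_t-\E H^i_t-\beta\bar W_t$. The estimate
states that
\begin{equation}\label{energy}
	\left\|A^i_t-\int_0^tJ_N(f^i_s)\,\d s\right\|_2^2\le\frac{Ct}N
	\qquad\text{for all $t>0$ and $N\ge1$}.
\end{equation}
It is usually formulated for slope zero. Other slopes follow from shear
invariance, because $J_N$ and spatial averages are invariant under
rotations. Since $\E[J_N(\eta_1)^2]=Nc^2$, the choice
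$N=\lceil t^{-1/2}\rceil$ shows that
\begin{equation}\label{zeroQV}
	\|A^i_t\|_2^2=O(t^{3/2})\qquad\text{as $t\downarrow0$}.
\end{equation}

\begin{lemma}\label{lem:ell}
	Let $\{i,j\}=\{1,2\}$. The quantities $\E[J_N(f^i_0)F(f^j_0)]$ are bounded
	and converge as $N\to\infty$, both uniformly over all $1$-Lipschitz
	$F:C_0\to\R$. If $\ell_{ij}(F)$ denotes the limit, then $\ell_{ij}$ is
	continuous in the norm of $L^2(\mu)$ on the set of such $F$.
\end{lemma}

\begin{proof}
	By \eqref{CGS}, the quantity in question is $\E[J_N(\eta_1)G(\eta_1)]$,
	where $G(f)=\E F(f+M_{\theta_j-\theta_i}(\eta_2-f))$ is $3$-Lipschitz. We
	use the identity $\E[(\zeta^2-1)\varphi(\zeta)]=\E[\zeta\varphi'(\zeta)]$
	in finitely many of the coordinates $\zeta_k$. For $0\le N<L$, it gives
	\begin{equation}\label{IBP}
		\E\left[(J_L-J_N)(\eta_1)G(\eta_1)\right]=\frac c2\,\E\left[\partial_vG(\eta_1)\right],
		\qquad\text{where $v=\Pi_L\eta_1-\Pi_N\eta_1$},
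	\end{equation}
	and $\partial_v$ is the derivative in direction $v$. The modulus of the
	right-hand side is at most $\frac32c\,\E\|v\|_\infty$. Since $J_0=0$, the
	first assertion follows from \eqref{PiN}. The second holds because a
	uniform limit of continuous maps is continuous.
\end{proof}

For $f\in C_0$, let $h^f(r,y)=\log\int_\R\e^{f(x)}Z_{0,r}(x,y)\,\d x$. Define
\[
	\chi_r(f)=\E\int_0^1h^f(r,y)\,\d y-\text{const}\qquad\text{and}\qquad
	\chi(f)=\E\Lambda_0(f-\eta_0)-\text{const},
\]
where the constants make the $\mu$-averages zero. These functions are
$1$-Lipschitz. Let $\mathcal F_s$ be generated by the initial data and the
noise up to time $s$. The Markov property and shear invariance give
\begin{equation}\label{cond}
	\E\left(\left.A^j_{s+r}-A^j_s\,\right|\mathcal F_s\right)=\chi_r(f^j_s).
\end{equation}
The next lemma pairs the solution with an independent stationary profile, a
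device that we take from \cite{DGK}.

\begin{lemma}\label{lem:chi}
	In $L^2(\mu)$, $\chi_r\to0$ as $r\downarrow0$ and $\chi_r\to\chi$ as
	$r\to\infty$.
\end{lemma}

\begin{proof}
	The first claim follows from \eqref{zeroQV} and \eqref{cond}. For the
	second, periodicity gives
	\[
		\int_0^1\e^{h^f(r,y)+\eta_0(y)}\,\d y
		=\int_0^1\e^{f(x)}\left[\int_\R Z_{0,r}(x,y)\e^{\eta_0(y)}\,\d y\right]\d x.
	\]
	By time reversal and the invariance of $\mu$, the function in square
	brackets is a random constant times the exponential of a sample from
	$\mu$. Therefore, for every $r>0$,
	\[
		\E\log\frac{\int_0^1\e^{h^f(r,y)+\eta_0(y)}\,\d y}{\int_0^1\e^{h^0(r,y)+\eta_0(y)}\,\d y}
		=\chi(f)-\chi(0).
	\]
	Let $\Delta_r=h^f(r,\cdot)-h^0(r,\cdot)$. Both the logarithm above and
	$\int_0^1\Delta_r$ lie between $\inf\Delta_r$ and $\sup\Delta_r$. Hence,
	\[
		\left|\chi_r(f)-\chi_r(0)-\chi(f)+\chi(0)\right|\le\E\Osc\Delta_r.
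	\]
	Now $\Osc\Delta_r\le2\|f\|_\infty$. Also, $\Osc\Delta_r\to0$ in
	probability, because the law \eqref{CGS} is carried by the diagonal when
	the slopes agree. By dominated convergence,
	$\chi_r-\chi_r(0)\to\chi-\chi(0)$ in $L^2(\mu)$. Subtract the
	$\mu$-averages to finish.
\end{proof}

\begin{proposition}\label{pr:GK}
	$t^{-1}\Cov(\log U_t(\theta_1),\log U_t(\theta_2))\to
	c+\ell_{12}(\chi)+\ell_{21}(\chi)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
	The Brownian motion $\bar W$ enters $Z_{0,t}$ only through the factor
	$\exp(\beta\bar W_t-ct/2)$. So it is independent of $(f^1,f^2)$, and by
	\eqref{energy} also of $(A^1,A^2)$. Thus
	$\Cov(H^1_t,H^2_t)=ct+\E(A^1_tA^2_t)$.

	Let $t_k=kt/n$ and $\delta^i_k=A^i_{t_k}-A^i_{t_{k-1}}$. Then
	\[
		A^1_tA^2_t=\sum_{k=1}^n\delta^1_k\delta^2_k
		+\sum_{k=1}^n\delta^1_k\left(A^2_t-A^2_{t_k}\right)
		+\sum_{k=1}^n\delta^2_k\left(A^1_t-A^1_{t_k}\right).
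	\]
	The expectation of the first sum tends to zero as $n\to\infty$, by
	\eqref{zeroQV}. By \eqref{energy}, \eqref{cond}, stationarity, and Lemma
	\ref{lem:ell},
	\begin{align*}
		\E\left[\delta^1_k\left(A^2_t-A^2_{t_k}\right)\right]
		&=\lim_{N\to\infty}\int_{t_{k-1}}^{t_k}
			\E\left[J_N(f^1_s)\left(\chi_{t-s}-\chi_{t_k-s}\right)(f^2_s)\right]\d s\\
		&=\int_{t_{k-1}}^{t_k}\left\{\ell_{12}(\chi_{t-s})-\ell_{12}(\chi_{t_k-s})\right\}\d s.
	\end{align*}
	So the second sum has expectation
	$\int_0^t\ell_{12}(\chi_r)\,\d r-n\int_0^{t/n}\ell_{12}(\chi_r)\,\d r$. The
	last term tends to zero by Lemmas \ref{lem:ell} and \ref{lem:chi}. The third
	sum is treated in the same way, and we arrive at
	\[
		\Cov(H^1_t,H^2_t)=ct+\int_0^t\left\{\ell_{12}(\chi_r)+\ell_{21}(\chi_r)\right\}\d r.
	\]
	By the same two lemmas, the integrand converges to
	$\ell_{12}(\chi)+\ell_{21}(\chi)$. The case of equal slopes shows that
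	$\Var H^i_t=O(t)$.

	Finally, by time reversal, $(\log U_t(\theta_i))_{i=1,2}$ has the law of
	$(\log\int\e^{\theta_ix}Z_{0,t}(x,0)\,\d x)_{i=1,2}$. By \eqref{Hf}, the
	$i$th entry of the latter differs from $H^i_t$ by at most
	$\|f^i_0\|_\infty+\|f^i_t\|_\infty$. This is bounded in $L^2(\Omega)$, so
	the two covariances differ by $O(\sqrt t)$.
\end{proof}

\subsection{Reduction to three bridges}

Define
\[
	\X=\eta_1-\eta_0,\qquad \Y=\eta_2-\eta_1,\qquad
	\Gamma(\theta)=\tfrac12\E\la\Y,\rho_\theta(\Y)\ra,
\]
and write $\X_N=\Pi_N\X$ and $\Y_N=\Pi_N\Y$. The fields $\X$ and $\Y$ have
the same law, and
\begin{equation}\label{reg}
	\E(\eta_1\mid\X)=\tfrac12\X,\qquad \E(\Y\mid\X)=-\tfrac12\X,\qquad
	\E(\X\mid\Y)=-\tfrac12\Y.
\end{equation}
In this subsection and the next, $O(\cdot)$ and $o(\cdot)$ bounds on random
variables hold in every $L^k(\Omega)$ as $N\to\infty$. The moments that this
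requires come from \eqref{PiN}. The following lemma disposes of the errors
caused by the Fourier cutoff. No independence is assumed in it.

\begin{lemma}\label{lem:comm}
	Suppose that the random functions $v_N$ and $\varphi_N$ on $\T$ satisfy
	$\|v_N-\Pi_Nv_N\|=O(N^{-1/2})$ and $\|\varphi_N\|_{C^{1/3}}=O(1)$. Then
	$\la v_N-\Pi_Nv_N,\varphi_N\Y_N'\ra=o(1)$. The same holds with $\X$ in
	place of $\Y$.
\end{lemma}

\begin{proof}
	Let $m=\lfloor\sqrt N\rfloor$, and let $\tilde\varphi$ be the Fej\'er mean
	of $\varphi_N$ of degree $m$. Then $\|\tilde\varphi\|_\infty=O(1)$ and
	$\|\varphi_N-\tilde\varphi\|_\infty=O(m^{-1/3})$. The polynomial
	$\tilde\varphi\Y'_{N-m}$ has degree at most $N$, so it is orthogonal to
	$v_N-\Pi_Nv_N$. Since $\|\Y_N'\|=O(N^{1/2})$ and
	$\|\Y'_N-\Y'_{N-m}\|=O(m^{1/2})$, we have
	\[
		\|\varphi_N\Y_N'-\tilde\varphi\Y'_{N-m}\|=O(m^{-1/3}N^{1/2}+m^{1/2})=o(N^{1/2}).
	\]
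	The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:three}
	If $\theta=\theta_i-\theta_j$, then
	$\ell_{ij}(\chi)=\frac c2\left\{\Gamma(0)+\E\la\rho_0(\X),M_\theta(\Y)\ra\right\}$.
\end{lemma}

\begin{proof}
	Write $M=M_\theta(\Y)$, $T=T_\theta\Y$, and $\mathsf S=\eta_1+\eta_2$. We
	use \eqref{CGS} with $f^j_0$ as the first coordinate. Since $J_N(f^i_0)$ is
	centered,
	\[
		\ell_{ij}(\chi)=\lim_{N\to\infty}\E\left[J_N(\eta_1+M)\Lambda_0(\X)\right].
	\]
	By \eqref{M'}, $M$ is continuously differentiable. Because
	$2\eta_1=\mathsf S-\Y$,
	\begin{equation}\label{split}
		J_N(\eta_1+M)=J_N(\eta_1)+\tfrac12\la\Pi_NM',(\Pi_N\mathsf S)'\ra
		+\tfrac12\left\{\|\Pi_NM'\|^2-\la M',\Y_N'\ra\right\}.
	\end{equation}
	By \eqref{IBP} and \eqref{reg}, the first term contributes
	$\frac c2\E\la\rho_0(\X),\eta_1\ra=\frac c2\Gamma(0)$ in the limit.

	The fields $\mathsf S$, $\Y$, and $\eta_0$ are independent,
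	$\X=\frac12\mathsf S-\frac12\Y-\eta_0$, and the Fourier coefficients of
	$\mathsf S'$ have variance $2c$. Gaussian integration by parts in
	$\mathsf S$ shows that the second term contributes
	\[
		\frac c2\E\la\rho_0(\X),\Pi_NM\ra\to\frac c2\E\la\rho_0(\X),M\ra.
	\]

	It remains to show that the third term in \eqref{split} is $o(1)$. By
	\eqref{M'}, $\la M',\Y_N'\ra=(\e^\theta-1)\la\e^{\Y-T},\Y_N'\ra$. Expand
	\[
		\e^{\Y-T}=\e^{\Y_N-T}+\e^{\Y_N-T}(\Y-\Y_N)+r_N.
	\]
	Since $\|(\Y-\Y_N)^2\|=O(N^{-1})$, we have $\|r_N\|=O(N^{-1})$, and so
	$\la r_N,\Y_N'\ra=o(1)$. The middle term contributes $o(1)$ by Lemma
	\ref{lem:comm}, with $v_N=\Y$ and $\varphi_N=\e^{\Y_N-T}$. Finally,
	$\la\e^{\Y_N-T},\Y_N'\ra=\la\e^{\Y_N-T},T'\ra$, because the derivative of
	the periodic function $\e^{\Y_N-T}$ has integral zero. Therefore,
	\[
		\la M',\Y_N'\ra=\la M'+\theta,M'\ra+o(1)=\|M'\|^2+o(1)=\|\Pi_NM'\|^2+o(1).
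		\qedhere
	\]
\end{proof}

\subsection{Reduction to one bridge}

\begin{proposition}\label{pr:sym}
	$\E\la\rho_0(\X),M_\theta(\Y)\ra=\Gamma(\theta)-\Gamma(0)$ for every
	$\theta\in\R$.
\end{proposition}

\begin{proof}
	Write $\X_N'=\sum_{k\le2N}x_ke_k$ and $\Y_N'=\sum_{k\le2N}y_ke_k$. The
	pairs $(x_k,y_k)$ are independent and Gaussian, with variances $2c$ and
	covariance $-c$. So, for smooth $\varphi(x,y)$ whose derivatives grow at
	most exponentially,
	\begin{equation}\label{IBP2}
		\E(x_k\varphi)=2c\,\E(\partial_{x_k}\varphi)-c\,\E(\partial_{y_k}\varphi),
	\end{equation}
	and likewise with $x$ and $y$ exchanged. Regard $F=-\Lambda_0(\X_N)$ as a
	function of $x$ and $G=-\Lambda_\theta(\Y_N)$ as a function of $y$. Define
	the random trigonometric polynomials
	\[
		a=\sum_k(\partial_kF)e_k,\quad b=\sum_k(\partial_kG)e_k,\quad
		\hat a=\sum_{j,k}(\partial_j\partial_kF)e_je_k,\quad
		\hat b=\sum_{j,k}(\partial_j\partial_kG)e_je_k.
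	\]
	The functions $a$ and $b$ have mean zero, and the chain rule gives
	\[
		a'=\Pi_N\rho_0(\X_N)-1,\qquad b'=\Pi_N\rho_\theta(\Y_N)-1.
	\]
	Clearly $\sum_je_j\,\partial_jb=\hat b$. Since the Hessian of $F$ is
	symmetric, $\sum_je_j\,\partial_ja'=\frac12\hat a'$. Hence \eqref{IBP2}
	yields
	\[
		\E\int_\T\X_N'a'b=c\,\E\int_\T\left(\hat a'b-a'\hat b\right)
		=-c\,\E\int_\T\left(\hat ab'+a'\hat b\right).
	\]
	The right-hand side is symmetric in $F$ and $G$; this is the step that
	requires the correlation to be exactly $-\frac12$. Consequently,
	\begin{equation}\label{sym1}
		\E\int_\T\X_N'a'b=\E\int_\T\Y_N'b'a.
	\end{equation}
	In the same way, \eqref{IBP2} gives
	$\E[G\int_\T\X_N'a']=c\,\E[G\int_\T\hat a']-c\,\E\la a',b\ra$. Here
	$\int_\T\hat a'=0$, and $\int_\T\X_N'a'=\la\X_N',\rho_0(\X_N)\ra=0$ because
	$\rho_0(\X_N)$ is a multiple of $\e^{\X_N}$. Therefore,
	\begin{equation}\label{sym2}
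		\E\la a,b'\ra=-\E\la a',b\ra=0.
	\end{equation}

	Now let $N\to\infty$ in \eqref{sym1}. For $v_N=\rho_\theta(\Y_N)$,
	\eqref{M'} and \eqref{rho'} show that $\|v_N'\|=O(N^{1/2})$, and so
	$\|v_N-\Pi_Nv_N\|=O(N^{-1/2})$. Also,
	$\|a\|_{C^{1/3}}\le C\|a'\|=O(1)$. By Lemma \ref{lem:comm} and then
	\eqref{rho'},
	\begin{align*}
		\int_\T\Y_N'b'a&=\int_\T\Y_N'\left(\rho_\theta(\Y_N)-1\right)a+o(1)\\
		&=-\la\rho_\theta(\Y_N)+M_\theta(\Y_N)-\Y_N,\,a'\ra-\theta\la a,b'\ra+o(1).
	\end{align*}
	Similarly, $\int_\T\X_N'a'b=-\la\rho_0(\X_N)-\X_N,b'\ra+o(1)$. We conclude
	from \eqref{sym1}, \eqref{sym2}, and \eqref{PiN} that
	\[
		\E\la\rho_0(\X)-\X,\,\rho_\theta(\Y)-1\ra
		=\E\la\rho_\theta(\Y)+M_\theta(\Y)-\Y,\,\rho_0(\X)-1\ra.
	\]
	The two densities have integral one, and $\X$, $\Y$, and $M_\theta(\Y)$
	have integral zero. What remains after cancellation is
	\[
		\E\la\rho_0(\X),M_\theta(\Y)\ra=\E\la\Y,\rho_0(\X)\ra-\E\la\X,\rho_\theta(\Y)\ra.
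	\]
	By \eqref{reg}, the right-hand side equals $-\Gamma(0)+\Gamma(\theta)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:R}}

By Proposition \ref{pr:GK}, Lemma \ref{lem:three}, and Proposition
\ref{pr:sym}, the limit in Theorem \ref{th:R} exists and equals
\begin{equation}\label{limit}
	c+\frac c2\left\{\Gamma(\theta)+\Gamma(-\theta)\right\},
	\qquad\text{where $\theta=\theta_1-\theta_2$}.
\end{equation}
Let $I=\int_0^1\exp(\sqrt{2c}\,B(y)+\theta y)\,\d y$. Rotation invariance
and $\E\Y(0)=0$ show that $\E\Lambda_\theta(\Y)=\E\log I$. The field $\Y$ is
$\sqrt c$ times a field whose law does not depend on $c$, so
\[
	\Gamma(\theta)=c\,\partial_c\,\E\log I.
\]
We recall a formula of Matsumoto and Yor \cite{MY}. If $b$ is a standard
Brownian motion and $\mathcal A_t=\int_0^t\e^{2b_s}\d s$, then for all
$\lambda\ge0$,
\[
	\E\left(\left.\e^{-\lambda/\mathcal A_t}\,\right|b_t=x\right)
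	=\exp\left(-\frac{[\operatorname{arcosh}(\lambda\e^{-x}+\cosh x)]^2-x^2}{2t}\right).
\]
Take $t=c/2$ and $x=\theta/2$, so that $\mathcal A_t$ is conditionally
distributed as $cI/2$. Let $\mathbf e$ be an independent exponential
variable of mean one. The left-hand side is the probability that
$\mathbf e\,cI/2>\lambda$. So the formula says that
\[
	\tfrac12c\,\mathbf eI\quad\text{has the law of}\quad
	\e^{\theta/2}\left\{\cosh\sqrt{c\mathbf e+\theta^2/4}-\cosh(\theta/2)\right\}.
\]
Put $\mathcal C(p)=\cosh\sqrt p$, and for $p,q\ge0$ define
\[
	\mathcal L(p,q)=\log\frac{\mathcal C(p+q)-\mathcal C(q)}p
	=\log\int_0^1\mathcal C'(q+vp)\,\d v.
\]
Then $\E\log I=\log2+\frac12\theta+\E\mathcal L(c\mathbf e,\theta^2/4)$. A
comparison of Taylor coefficients shows that
$0<\mathcal C^{(k+1)}\le\mathcal C^{(k)}$ on $\R_+$. Hence all partial
derivatives of $\mathcal L$ of positive order are bounded, and we may
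differentiate under the expectation. It follows that $\Gamma$ is even and
smooth, and that \eqref{limit} equals
\begin{equation}\label{RL}
	c\{1+\Gamma(\theta)\}=\int_0^\infty
	\left\{1+p\,\partial_p\mathcal L(p,\theta^2/4)\right\}\e^{-p/c}\,\d p.
\end{equation}
For $\theta\ge0$, substitute $p=s(s+\theta)$. Then
$\mathcal C(p+\theta^2/4)-\mathcal C(\theta^2/4)
=2\sinh\frac s2\sinh\frac{s+\theta}2$, and so
\[
	\left\{1+p\,\partial_p\mathcal L\right\}\d p
	=\frac p2\left[\coth\frac s2+\coth\frac{s+\theta}2\right]\d s.
\]
Thus \eqref{RL} is the function $R(\theta)$ of \eqref{R}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
	By Theorem \ref{th:Q}, for real $v$ we have
	$\E_{\Q_t}\e^{ivX_t/\sqrt t}=\e^{iv\kappa_1(t)/\sqrt t}\e^{-v^2/2}+o(1)$
	almost surely. Take expectations and apply Theorem \ref{th:cum}. This
	recovers the annealed central limit theorem, with
	$\Sigma(\beta)=1-R''(0)$. Define
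	\[
		\psi(p)=\frac{\sqrt p}2\coth\frac{\sqrt p}2
		=1+\sum_{k=1}^\infty\frac{2p}{p+4\pi^2k^2}.
	\]
	With $s=\sqrt p$, we have
	$\partial_q\mathcal L(p,0)=\frac{\sinh s-s}{2s(\cosh s-1)}=2\psi'(p)$. So
	\eqref{RL} and two integrations by parts give
	\[
		R''(0)=\int_0^\infty p\,\psi''(p)\e^{-p/c}\,\d p
		=1-\frac1c\int_0^\infty\left(2-\frac pc\right)\psi(p)\e^{-p/c}\,\d p.
	\]
	The substitution $p=\beta^2s^2$ yields \eqref{Sigma}. The expansion for
	small $\beta$ follows from the first integral, since $\psi''(0)=-1/360$
	and $\psi'''$ is bounded. The asymptotics for large $\beta$ follow by
	dominated convergence from \eqref{Sigma} and from
	$R(0)=\beta^3\int_0^\infty s^2\coth(\beta s/2)\e^{-s^2}\d s$.

	Finally, Theorem \ref{th:R} shows that $R$ is smooth and positive
	definite. So it is the Fourier transform of a measure $\nu$ with moments
	of all orders. Since $\psi''<0$, we have $R''(0)<0$, and $\nu$ is not
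	concentrated at the origin. Hence
	$\Var\mathcal G_n=\int\xi^{2n}\,\nu(\d\xi)>0$ for every $n$.
\end{proof}

\end{document}
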